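# Relativistic motion with linear dissipation: existence and nonexistence of a Lagrangian in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse problem of the calculus of variations is solved for a relativistic particle with a drag proportional to its velocity. In one dimension every smooth external force admits a global Lagrangian and Hamiltonian. In two or more dimensions a regular Lagrangian exists, even locally, only where the external electromagnetic field vanishes. The same is true of action-dependent (Herglotz) Lagrangians. For zero field a Hamiltonian is constructed in every dimension, and its wave equation is solved exactly for all times.

*Key words:* Lagrangian, Hamiltonian, dissipative system, inverse problem, Herglotz principle.
*PACS:* 45.20.Jj, 03.65.Pm

## 1 Introduction

A Newtonian particle with linear drag is described by the Caldirola–Kanai Lagrangian $e^{\gamma t}(v^2/2-U)$, in any dimension and for any potential [3, 11]. With unit mass and $c=1$, the corresponding relativistic equation is

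$$\dot x=v=\frac pE,\qquad \dot p=F(t,x)+B(t,x)v-\gamma v,\qquad E=\sqrt{1+p^2}.\tag{1}$$

Here $x\in\mathbb R^n$ and $\gamma>0$. The vector $F$ is an electric or other external force, and the antisymmetric matrix $B$ is the magnetic field. This drag is also the friction of the relativistic Ornstein–Uhlenbeck process [5].

For $n=1$, González [9] proposed the Lagrangian $-e^{\gamma\tau}(\sqrt{1-v^2}+U)$, with $\tau$ the proper time, and found an approximate free wave function on a bounded time interval. Since $\tau$ depends on the whole path, this Lagrangian is not a function of $(t,x,v)$. If $\tau(t)$ is prescribed instead, the resulting drag is $-\gamma\dot\tau p$, which is correct only on motions with $\dot\tau=1/E$. López, López and Hernández [13] treated a constant force in one dimension by means of a local constant of motion. Path-dependent factors arise consistently in Herglotz's principle [10] and in contact mechanics, whose inverse problem is studied in [6] and which has recently been applied to relativistic particles [2].

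For $n\ge2$ the existence of a Lagrangian is an overdetermined problem [1, 7, 14], and a generic system has none [12]. Genericity does not decide the question for a special family such as (1), whose Newtonian limit is variational for every potential. I know of no earlier answer for this family.

The purpose of this paper is to decide the question for every dimension and every smooth field. The main new result is the nonexistence theorem for $n\ge2$. Its proof expands a classical obstruction at the complex velocities where $E=0$. The one-dimensional construction is a global form of the classical last multiplier method of Jacobi and Darboux [4].

## 2 Lagrangian and Hamiltonian for the damped relativistic particle

All functions are smooth. A *regular Herglotz Lagrangian* for (1) is a function $L(t,x,v,S)$ on a nonempty open set, with $\det L_{vv}\ne0$, such that the equations

$$\dot S=L,\qquad \frac{d}{dt}L_v=L_x+L_SL_v\tag{2}$$

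give the same acceleration as (1). An ordinary regular Lagrangian is the case $L_S=0$.

**Theorem.**

*(a) Let $n=1$. For every $F$ on $\mathbb R^2$, equation (1) has an ordinary Lagrangian on $\mathbb R^2\times(-1,1)$, with $L_{vv}>0$, and a Hamiltonian on all of $\mathbb R^3$.*

*(b) Let $n\ge2$. If (1) has a regular Lagrangian, ordinary or Herglotz, on an open set $W$, then $F=0$ and $B=0$ at every point $(t,x)$ in the projection of $W$.*

*(c) If $F=0$ and $B=0$, then in every dimension (1) has a global ordinary Lagrangian with $L_{vv}$ positive definite.*

Part (b) assumes no symmetry or convexity of $L$, and no field equations for $F$ and $B$. Parts (a) and (b) are proved in this section and part (c) in Section 3.

### 2.1 One dimension

Since $|v|<1$, the position stays bounded on bounded time intervals, and therefore so does $\dot p$. Every solution thus exists for all times. Define

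$$M(t,x,p)=\exp\Big(\gamma\int_0^tE(s)^{-3}\,ds\Big),\tag{3}$$

where the integral is taken along the solution that passes through $(x,p)$ at time $t$. This is a smooth function of the present state, and it lies between $1$ and $e^{\gamma t}$. Because $dv/dp=E^{-3}$, it satisfies

$$M_t+vM_x+\partial_p\big(M(F-\gamma v)\big)=0.\tag{4}$$

Put

$$P=\int_0^pM(t,x,k)\,dk,\qquad \mathcal H=1+\int_0^p\frac{kM(t,x,k)}{\sqrt{1+k^2}}\,dk-\int_0^xM(t,y,0)F(t,y)\,dy.\tag{5}$$

The bounds on $M$ show that $p\mapsto P$ is a diffeomorphism of $\mathbb R$. Let $H(t,x,P)=\mathcal H(t,x,p)$. Then $H_P=v$ and $H_x=\mathcal H_x-vP_x$, so along (1)

$$\dot P+H_x=P_t+M(F-\gamma v)+\mathcal H_x .$$

The right side vanishes at $p=0$, and its $p$-derivative is the left side of (4). Hence $\dot P=-H_x$. The Legendre transform $L=Pv-\mathcal H$ has $L_{vv}=ME^3>0$, which proves (a).

For $\gamma=0$ and $F=-U_x$, formula (5) gives $\sqrt{1+P^2}+U$ up to a function of time. For the Newtonian equation the same construction gives $M=e^{\gamma t}$ and the Caldirola–Kanai Hamiltonian.

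### 2.2 A necessary condition in higher dimensions

Suppose that the equation for equal-time deviations $\xi$ from a trajectory takes the form

$$D^2y+A\,Dy+Ny=0\tag{6}$$

after an invertible linear change $\xi\mapsto y$ and a change of parameter. Here $D$ is a covariant derivative along the trajectory. Define

$$\nabla=D+\tfrac12A,\qquad \Phi=N-\tfrac12DA-\tfrac14A^2,\qquad \mathcal D=\operatorname{tr}\big(\Phi\,[\nabla\Phi,\nabla^2\Phi]\big).\tag{7}$$

For ordinary Lagrangians the next lemma follows from the algebraic conditions of Douglas and Sarlet [7, 14]. The proof below also covers (2).

**Lemma.** *If a regular Herglotz Lagrangian exists near a trajectory, then $\mathcal D=0$ along it.*

*Proof.* Put $P=L_v$ and $\theta=dS-P\cdot dx$, with differentials taken at fixed time. Equations (2) give $\dot\theta=L_S\theta$, and hence

$$\tfrac{d}{dt}\,d\theta=L_S\,d\theta+dL_S\wedge\theta .$$

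Each deviation $\xi$ extends uniquely to a solution of the linearization of (2) with $\theta=0$. On pairs of such solutions, $e^{-\int L_Sdt}\,dx\wedge dP$ is constant.

In a frame parallel for $\nabla$, equation (6) reads $\eta''+Q\eta=0$, where $Q,Q',Q''$ represent $\Phi,\nabla\Phi,\nabla^2\Phi$. In this frame the constant has the form

$$\eta_1^Tg\,\eta_2'-\eta_2^Tg\,\eta_1'+\eta_1^Tk\,\eta_2 ,$$

with $k$ antisymmetric. The matrix $g$ is invertible, being congruent to a nonzero multiple of $L_{vv}$.

Differentiate, using that $\eta_i$ and $\eta_i'$ are arbitrary at any one instant. The terms in $\eta_1',\eta_2'$ give $g=g^T$. The mixed terms give $g'+k=0$, so $g'=k=0$ by symmetry. The remaining terms give $gQ=Q^Tg$. Thus $Q,Q',Q''$ are self-adjoint for $g$, and $\operatorname{tr}(QQ'Q'')=\operatorname{tr}(Q''Q'Q)$. This says that $\mathcal D=0$. ∎

### 2.3 The linearized motion

Rescale $t$ and $x$ so that $\gamma=1$. Use the Minkowski product $\langle\,,\rangle$ of signature $(-,+,\dots,+)$, write $y^T=\langle y,\cdot\rangle$, and let a prime denote the proper time derivative. Put

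$$X=(t,x),\qquad u=(E,p),\qquad u_0=(1,0),\qquad \mathcal F(y^0,\mathbf y)=(F\cdot\mathbf y,\ y^0F+B\mathbf y).$$

Then (1) becomes

$$X'=u,\qquad u'=a=\mathcal E+\nu,\qquad \mathcal E=\mathcal Fu,\qquad \nu=\frac{u_0}{E}-u.\tag{8}$$

Let $\Pi=I+uu^T$ be the projection on $u^\perp$. On $u^\perp$ put $Dy=\Pi y'$ and $R=\Pi\mathcal F\Pi$.

Write a variation at fixed proper time as $\zeta=y+\alpha u$ with $y\in u^\perp$. The corresponding equal-time deviation satisfies $y=\Pi(0,\xi)$, which is an invertible relation. The constraint $\langle u,\zeta'\rangle=0$ gives $\alpha'=-\langle a,y\rangle$ and $\zeta'=Dy+\alpha a$. Insert this in the linearization of (8) and apply $\Pi$. The terms $\alpha Da$ cancel, and since $\Pi u_0=E\nu$ we obtain (6) with

$$A=I-\nu\nu^T-R,\qquad Ny=-\langle a,y\rangle a-\Pi(\partial_y\mathcal F)u.\tag{9}$$

Introduce the scalars

$$z=E^2,\qquad w=E\,p\cdot F.$$

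Then $\langle\nu,\nu\rangle=1-1/z$ and $E'=(1+w-z)/E$. From (8) and $\Pi'=au^T+ua^T$ we get

$$D\nu=-\frac{1+w}{z}\,\nu-\mathcal E,\qquad DR=\mathcal E\nu^T-\nu\mathcal E^T+\Pi\mathcal F'\Pi .$$

Therefore

$$DA=\frac{2(1+w)}z\,\nu\nu^T+2\nu\mathcal E^T-\Pi\mathcal F'\Pi,$$

$$A^2=I-\Big(1+\frac1z\Big)\nu\nu^T-2R+\nu\nu^TR+R\nu\nu^T+R^2 .$$

Substitution in (7) gives

$$\begin{aligned}\Phi+\tfrac14I={}&-\Big(\frac34+\frac{3+4w}{4z}\Big)\nu\nu^T-2\nu\mathcal E^T-\mathcal E\nu^T+\tfrac12R\\&-\tfrac14\big(\nu\nu^TR+R\nu\nu^T\big)-\tfrac14R^2-\mathcal E\mathcal E^T+K,\end{aligned}\tag{10}$$

where $Ky=\tfrac12\Pi\mathcal F'y-\Pi(\partial_y\mathcal F)u$.

It follows that $\mathcal D$ is a polynomial in $u$, $1/E$, the field and its derivatives. Write $\mathcal D=\sum_j\mathcal D_j$, where each monomial of $\mathcal D_j$ contains $j$ derivatives of the field in total.

Under $u\mapsto-u$, the operators $\Pi,R,A$ are even and the vectors $\nu,\mathcal E,a$ are odd. So the derivative-free part of $N$ is even and its other part is odd. The proper time derivative is $a\cdot\partial_u+u\cdot\partial_X$. Its first term preserves parity, and its second reverses parity while adding one derivative. Hence

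$$\mathcal D_j(X,-u)=(-1)^j\,\mathcal D_j(X,u).$$

Now assume the hypothesis of (b), and fix $X$ in the projection of $W$. By the Lemma, $\mathcal D(X,\cdot)$ vanishes on an open part of the real mass shell. It therefore vanishes on the irreducible complex quadric $E^2-p^2=1$, wherever $E\neq0$. This quadric is invariant under $u\mapsto-u$, so on it

$$\mathcal D_0+\mathcal D_2+\mathcal D_4+\dots=0.\tag{11}$$

### 2.4 Expansion at $E=0$

Write $p=\rho e$ with $e$ a real unit vector and $\rho^2=z-1$. Vectors orthogonal to $e$ will be called transverse, and $\perp$ denotes the transverse part. Let $B_\perp$ be $B$ restricted and projected to $e^\perp$. Define

$$f=F\cdot e,\qquad b=Be,\qquad G=\rho F_\perp,\qquad h=Eb,\qquad r=zB_\perp h .$$

Split $u^\perp=\mathbb Re_1\oplus e^\perp$ with $e_1=(\rho,Ee)$. In this splitting

$$\nu=\begin{pmatrix}-\rho/E\\0\end{pmatrix},\qquad \mathcal E=\begin{pmatrix}f\\ \varepsilon\end{pmatrix},\qquad R=\begin{pmatrix}0&-(G+h)^T\\G+h&B_\perp\end{pmatrix},\qquad \varepsilon=EF_\perp+\rho b.\tag{12}$$

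Also $e'=\varepsilon/\rho$ and $De_1=E\varepsilon/\rho$.

All identities that follow are rational in $E$ and $\rho$. We expand them at $E=0$ on the branch $\rho=i\sqrt{1-E^2}$, extending dot products bilinearly. The symbol $O(E^k)$ means $E^k$ times a power series in $E$ whose coefficients are polynomials in $e$, the field and its derivatives. Thus $G=O(1)$, while $w,h=O(E)$ and $r=O(E^3)$.

Define $\delta=z\,d/d\tau$ on scalars, and

$$\delta Y=z\big((Y')_\perp-\tfrac12B_\perp Y\big)$$

on transverse vectors. This operator obeys the Leibniz rule for dot products, because $B_\perp$ is antisymmetric. It preserves each class $O(E^k)$, because $\delta E=E(1+w-z)$. By (9) and (12), any block matrix $Z$ satisfies

$$z\nabla Z=\delta Z+[C,Z],\qquad C=\begin{pmatrix}\frac{1-z}2&-z\sigma^T\\z\sigma&0\end{pmatrix},\qquad \sigma=\frac{z+1}{2(z-1)}\,G+\frac h2 .\tag{13}$$

Insert (12) in (10), using $\rho\varepsilon/E=G+(1-1/z)h$. The first diagonal entry is $m/(4z^2)+O(1)$, where

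$$m=3+4w+8wz,$$

and the transverse block is $O(1)$. Therefore

$$Z:=\frac{4z^2}{m}\big(\Phi+\tfrac14I\big)=\begin{pmatrix}1+O(E^4)&-zY_1^T\\zY_2&O(E^4)\end{pmatrix},$$

where the off-diagonal entries of (10) give

$$\begin{aligned}mY_1&=(1-7z)G+(9-7z)h-\chi-4zK_{12}^T,\\ mY_2&=(1+5z)G+(5z-3)h+\chi+4zK_{21},\\ \chi&=-zB_\perp G-r-4wh-\frac{4wz}{z-1}\,G .\end{aligned}\tag{14}$$

The blocks of $K$ are $O(1)$.

By (13), the diagonal blocks of $z\nabla Z$ and $(z\nabla)^2Z$ are $O(E^4)$. Up to $O(E^6)$, the upper and lower off-diagonal blocks of $z\nabla Z$ are $-z\mu_1^T$ and $z\mu_2$, where

$$\begin{aligned}\mu_1&=\delta Y_1+\big(\tfrac52+2w-\tfrac52z\big)Y_1-\sigma,\\ \mu_2&=\delta Y_2+\big(\tfrac32+2w-\tfrac32z\big)Y_2+\sigma .\end{aligned}\tag{15}$$

To the same accuracy, those of $(z\nabla)^2Z$ are $-\big((\delta+\frac{1-z}2)(z\mu_1)\big)^T$ and $(\delta-\frac{1-z}2)(z\mu_2)$.

The commutator $[z\nabla Z,(z\nabla)^2Z]$ therefore has off-diagonal blocks $O(E^6)$, transverse block $O(E^4)$, and first entry $z^2J+O(E^8)$, with

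$$J=\delta\mu_1\cdot\mu_2-\mu_1\cdot\big(\delta\mu_2-(1-z)\mu_2\big).\tag{16}$$

The form $\operatorname{tr}(Z_1[Z_2,Z_3])$ is alternating, and it vanishes if one argument is scalar. Hence

$$\mathcal D=\Big(\frac m{4z^2}\Big)^3z^{-3}\operatorname{tr}\big(Z\,[z\nabla Z,(z\nabla)^2Z]\big)=\frac{m^3}{64z^7}\big(J+O(E^4)\big).\tag{17}$$

This is an identity in the field and its derivatives, so it can be separated according to the number of derivatives. The factor $m$ contains none. Derivatives enter $J$ only through $zK$ and through the part $z\,u\cdot\partial_X$ of $\delta$, so each one carries a factor $z$. Terms with two or more derivatives are thus $O(E^4)$. Equations (11) and (17) now imply, for every $e$,

$$J_0=O(E^4),\tag{18}$$

where $J_0$ is (16) computed for the *constant* field equal to the given field at $X$.

### 2.5 The field must vanish

For a constant field we have $K=0$ and $p'=EF+Bp-p$. Using also $G=\rho F-(p\cdot F)e$ and $e'=b+O(E)$, we find

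$$\begin{aligned}\delta z&=2z(1+w-z),&\delta w&=w(1+w-2z)+E^3\rho\,F\cdot b+O(E^4),\\ \delta G&=-zG-wh-\tfrac12zB_\perp G,&\delta h&=(1+w-z)h+\tfrac12r+O(E^4).\end{aligned}\tag{19}$$

**Step 1: $BF=0$, and $F=0$ implies $B=0$.**

Discard terms $O(E^2)$ and scalar multiples of $G$. This is compatible with $\delta$, since $\delta G=O(E^2)$. Equations (13)–(15) and (19) then give

$$Y_1\equiv3h,\quad Y_2\equiv-h,\quad \sigma\equiv\tfrac12h,\quad \delta h\equiv h,\quad \mu_1\equiv10h,\quad \mu_2\equiv-2h .$$

For any $e$ with $F_\perp=0$, it follows that

$$J_0=-20E^2|Be|^2+O(E^3).$$

By (18), $Be=0$. If $F=0$, this holds for every $e$, so $B=0$. If $F\neq0$, the choice $e=F/|F|$ gives $BF=0$.

**Step 2: $F=0$.**

From $BF=0$ we get $F\cdot b=0$ and $zB_\perp G=-wh$. Consequently

$$G\cdot h=0,\qquad G\cdot r=w\,h\cdot h,\qquad \chi=4wzG-3wh-r+O(E^4).\tag{20}$$

Now discard terms $O(E^4)$, terms $w^2O(1)$, and multiples of $zh$. By (19) this is again compatible with $\delta$. The multiples of $zh$ contribute only $O(E^4)$ to (16), because $G\cdot h=0$. To this accuracy

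$$\frac1m=\frac13-\frac49w-\frac89wz,$$

and (19) becomes

$$\begin{aligned}&\delta G=-zG-\tfrac12wh,&&\delta(wG)=wG-3wzG,&&\delta(zG)=2zG+2wzG,\\&\delta(wzG)=3wzG,&&\delta h=h+wh+\tfrac12r,&&\delta(wh)=2wh,\qquad \delta r=3r .\end{aligned}$$

These rules and (13)–(15) give the following coefficients, each row being obtained from those formulas and the rows above it.

| | $G$ | $wG$ | $zG$ | $wzG$ | $h$ | $wh$ | $r$ |
|---|---|---|---|---|---|---|---|
| $mY_1$ | 1 | 0 | −7 | −4 | 9 | 3 | 1 |
| $mY_2$ | 1 | 0 | 5 | 4 | −3 | −3 | −1 |
| $\sigma$ | −1/2 | 0 | −1 | 0 | 1/2 | 0 | 0 |
| $Y_1$ | 1/3 | −4/9 | −7/3 | 8/9 | 3 | −3 | 1/3 |
| $Y_2$ | 1/3 | −4/9 | 5/3 | −16/9 | −1 | 1/3 | −1/3 |
| $\delta Y_1$ | 0 | −4/9 | −5 | −2/3 | 3 | −19/6 | 5/2 |
| $\delta Y_2$ | 0 | −4/9 | 3 | −2/3 | −1 | −1/2 | −3/2 |
| $\mu_1$ | 4/3 | −8/9 | −32/3 | −2 | 10 | −14/3 | 10/3 |
| $\mu_2$ | 0 | −4/9 | 4 | 2/3 | −2 | −2 | −2 |
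| $\delta\mu_1$ | 0 | −8/9 | −68/3 | −74/3 | 10 | 0 | 15 |
| $\delta\mu_2-(1-z)\mu_2$ | 0 | 0 | 4 | 92/9 | 0 | −4 | −5 |

Write $G^2=G\cdot G$ and $h^2=h\cdot h$. With (20), the two products in (16) are

$$\delta\mu_1\cdot\mu_2\equiv\tfrac{176}{27}wzG^2-20h^2-20wh^2,$$

$$\mu_1\cdot\big(\delta\mu_2-(1-z)\mu_2\big)\equiv\tfrac{16}3zG^2+\tfrac{272}{27}wzG^2-\tfrac{140}3wh^2 .$$

Since $G^2=(z-1)|F_\perp|^2$ and $h^2=z|b|^2$, their difference is

$$J_0=z\Big(\frac{16}3|F_\perp|^2-20|b|^2\Big)+wz\Big(\frac{32}9|F_\perp|^2+\frac{80}3|b|^2\Big)+w^2O(1)+O(E^4).\tag{21}$$

We have $w=ifE\sqrt{1-E^2}$. By (18) the coefficient of $E^3$ in (21) vanishes, so for every real unit vector $e$

$$if\Big(\frac{32}9|F_\perp|^2+\frac{80}3|Be|^2\Big)+f^2q(e)=0,$$

where $q$ is a polynomial.

Suppose that $F\ne0$. As $n\ge2$, we can let $e$ tend to a unit vector $e_*$ orthogonal to $F$, through vectors with $f\ne0$. Dividing by $f$ and taking the limit gives

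$$\frac{32}9|F|^2+\frac{80}3|Be_*|^2=0,$$

which is impossible. Hence $F=0$, and Step 1 gives $B=0$. This proves (b). ∎

## 3 Exact wave function of the free damped particle

Let $F=B=0$ and restore $\gamma$. The direction of $p$ is constant, and its modulus obeys $\dot\rho=-\gamma\rho/\sqrt{1+\rho^2}$. The solution $\rho(t,k)$ with initial value $k\ge0$ is determined by

$$\frac{\rho\,e^{\sqrt{1+\rho^2}}}{1+\sqrt{1+\rho^2}}=e^{-\gamma t}\,\frac{k\,e^{\sqrt{1+k^2}}}{1+\sqrt{1+k^2}},\tag{22}$$

as logarithmic differentiation shows.

Take the initial momentum $P=p(0)$ as canonical momentum. The flow is complete, so for each $t$ the map $P\mapsto v$ is a diffeomorphism of $\mathbb R^n$ onto the open unit ball. It is radial and increasing, so its Jacobian matrix is symmetric and positive definite. It is the gradient of

$$H(t,P)=1+\int_0^{|P|}\frac{\rho(t,k)}{\sqrt{1+\rho(t,k)^2}}\,dk.\tag{23}$$

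Hamilton's equations $\dot x=H_P$, $\dot P=0$ are then equivalent to (1). The Legendre transform of (23) is a smooth Lagrangian on all of $|v|<1$, with $L_{vv}=H_{PP}^{-1}$ positive definite. This proves (c). For $\gamma=0$, formula (23) reduces to $\sqrt{1+P^2}$.

With $\hbar=1$, the wave equation is

$$i\,\partial_t\psi=H(t,-i\nabla)\psi .$$

We keep it in first-order form, since squaring it produces an additional term $\partial_tH$. There is no ordering ambiguity, because $H$ does not depend on $x$. The integrand of (23) equals $-\partial_t\rho/\gamma$, so the time integral of $H$ can be evaluated. In Fourier variables the solution is

$$\hat\psi(t,k)=\exp\Big(-it-\frac{i|k|^2}{2\gamma}+\frac i\gamma\int_0^{|k|}\rho(t,\kappa)\,d\kappa\Big)\,\hat\psi(0,k).\tag{24}$$

This evolution is unitary on $L^2(\mathbb R^n)$, and it is exact for every $t$ and every $n$.

For $t\ge0$ we have $0\le\rho(t,\kappa)\le\kappa$, and $\rho\to0$ as $t\to\infty$ by (22). Dominated convergence gives

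$$\lim_{t\to\infty}e^{it}\psi(t)=e^{i\Delta/(2\gamma)}\psi(0)\quad\text{in }L^2 .$$

Thus every wave packet comes to rest. Its final form is the *nonrelativistic* free evolution of the initial packet over the time $1/\gamma$, however relativistic that packet was.

## 4 Conclusions

The relativistic equation with drag $-\gamma v$ has a regular Lagrangian precisely when the dimension is one or the external field vanishes. In these cases the Lagrangian and Hamiltonian are global, and for zero field the wave function is given by (24).

In two or more dimensions any nonzero field, however weak, rules out both ordinary and Herglotz Lagrangians, even on an arbitrarily small range of velocities. It also rules out a Hamiltonian with $x$ as its canonical coordinates, since its Legendre transform would be a regular Lagrangian. The Caldirola–Kanai description therefore does not extend to (1) at any finite speed of light.

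The result depends on the drag law: the force $-\gamma p$ has the Lagrangian $-e^{\gamma t}(\sqrt{1-v^2}+U)$ in every dimension. The theorem also leaves room for formulations with additional degrees of freedom, such as a bath, and for first-order actions in which the positions are not canonical coordinates [8].
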